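# The optimal exponent in the Gaussian chaos approximation of maxima of canonical U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Hu approximated the maximum of $p$ canonical U-statistics of order two by the maximum of a Gaussian chaos, at rate $n^{-1/8}$ in Lévy distance. Under the same assumptions we prove the rate $n^{-1/2+\varepsilon}$ in Wasserstein distance, with polylogarithmic dependence on $p$. For nonnegative-definite kernels we prove the same rate for the distribution function above any fixed quantile, with no condition on ranks, eigenvalues or dependence. The exponent $1/2$ is optimal in both results.

## 1. Results

Let $n,p\ge2$ and let $X_1,\dots,X_n$ be i.i.d. Let $h_1,\dots,h_p$ be symmetric kernels with $\mathbb Eh_j(x,X_1)=0$ and $\mathbb Eh_j(X_1,X_2)^2=1$, and with spectral expansions $h_j=\sum_r\lambda_{jr}\phi_{jr}\otimes\phi_{jr}$. With one isonormal process $\mathbb G$, put
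$$W_j=\binom n2^{-1/2}\sum_{i<i'}h_j(X_i,X_{i'}),\qquad Q_j=\frac1{\sqrt2}\sum_r\lambda_{jr}\big(\mathbb G(\phi_{jr})^2-1\big).$$
Write $M_n=\max_jW_j$, $M_Q=\max_jQ_j$ and $L=\log(np)$. We assume, for some $K\ge1$ and $\alpha\ge0$,
$$\|h_j(X_1,X_2)\|_{L^q}\le Kq^\alpha\qquad(j\le p,\ q=2,3,\dots).\tag{1}$$
This is part of Assumption 2.1 of Cai and Hu [1]. The Wasserstein-1, Lévy and Kolmogorov distances are $d_W,d_L,d_K$, and $\omega_{M_Q}(u)=\sup_t\mathbb P(t<M_Q\le t+u)$.

### Previous results

The best bounds I know for this problem are those of [1, Proposition 2.3, Theorem 2.5]. Up to powers of $KL$, they are
$$d_L(M_n,M_Q)\le n^{-1/8},\qquad d_K(M_n,M_Q)\le n^{-1/2}u^{-3}+\omega_{M_Q}(u)\quad(n^{-1/2}\le u\le1).$$
For nonnegative-definite kernels, [1, Corollary 2.9] gives the Kolmogorov rate $n^{-1/20}$ for bounded rank. It gives $n^{-1/8}$ away from the lower edge of the support, under two-sided polynomial or geometric eigenvalue bounds.

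Related results address different problems:

- Imai and Koike [2] obtain $n^{-1/4}$ for a Gaussian target, with an additional term that is small only for diffuse spectra.
- For a single U-statistic, fast rates are known under eigenvalue conditions [3]. The bounds for general spectra under low moment assumptions are of order $n^{-1/12}$ or $n^{-1/14}$; see [4, 5].
- For sums of independent vectors with arbitrary covariance, the rate $n^{-1/2}$ up to logarithms was recently proved by Chernozhukov, Chetverikov, Kato and Koike [6] and by Lopes and Masini [7]. These results concern polytopes and do not cover kernels of unrestricted rank and sign.

### New results

**Theorem 1 (arbitrary signed spectra).** Assume (1). For every $\varepsilon>0$ there is $C=C(\alpha,\varepsilon)$ such that
$$d_W(M_n,M_Q)\le C(KL)^Cn^{-1/2+\varepsilon}.$$

Since $d_L^2\le d_W$ and $d_K\le d_W/u+\omega_{M_Q}(u)$, it follows that
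$$d_L\le C(KL)^Cn^{-1/4+\varepsilon},\qquad d_K\le C(KL)^Cn^{-1/2+\varepsilon}u^{-1}+\omega_{M_Q}(u).$$

**Theorem 2 (nonnegative spectra).** Assume (1) and that all $\lambda_{jr}\ge0$. For every $\varepsilon>0$ there is $C=C(\alpha,\varepsilon)$ such that, whenever $\min_j\mathbb P(Q_j\le t)\ge\eta>0$,
$$|\mathbb P(M_n\le t)-\mathbb P(M_Q\le t)|\le C(KL/\eta)^Cn^{-1/2+\varepsilon}.$$

This covers every $t$ above the $\eta$-quantile of $M_Q$. By monotonicity, $d_K(M_n,M_Q)$ is therefore at most $\eta$ plus the right side. It also covers all $t\ge0$ with $\eta=1/60$, because $\mathbb EQ_j^4\le15$.

**Proposition 3.** In both theorems the exponent $1/2$ cannot be increased, even for bounded kernels and $p=2$.

I have not computed $C$, so the theorems improve on [1] when $K\log p\le n^c$ for a small $c>0$. For larger dimensions there is a simpler explicit improvement. As in [1], let $\ell_j(x)=\|h_j(x,\cdot)\|_{L^2}$, and suppose $\|h_j\|_{L^q}\le Kq^{\alpha_h}$ and $\|\ell_j\|_{L^q}\le Kq^{\alpha_\ell}$. Put $\varrho=\max\{1,\alpha_\ell+\frac12\}$ and $\varkappa=\max\{2,\alpha_h+1,\alpha_\ell+\frac32\}$.

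**Proposition 4.** With $\mathcal D=K(L^\varrho n^{-1/2}+L^\varkappa n^{-1})$, we have $d_L(M_n,M_Q)\le C(\alpha_h,\alpha_\ell)\,L\,\mathcal D^{1/3}$.

For bounded kernels this allows $\log p=o(n^{1/8})$, against $o(n^{1/10})$ in [1]. I do not determine the optimal Lévy exponent, which lies between $1/4$ and $1/2$.

**Method.** We use Lindeberg replacement and a smooth maximum at inverse temperature $b$. Two Gaussian integrations by parts, a device also used in [6], reduce the error to the squared $L^4$ distance between the gradients of nearly maximal coordinates. The main new step shows that this is of order $1/b$ on average. It combines a theorem on electrical flows [8] with freezing of coefficients, as in Schauder theory. The splitting into low-rank and diffuse parts in Section 5 is in the spirit of Kane [9].

## 2. Preliminaries

**Finite dimension.** As in [1], replace the kernels by their conditional expectations on products of increasing finite $\sigma$-fields, and renormalize. This preserves canonicality, nonnegativity and, up to a factor 2, the moment bounds. The corresponding $W_j,Q_j$ converge in $L^2$. All claims pass to the limit; in Theorem 2, use continuity points $t'\downarrow t$ and replace $\eta$ by $\eta/2$.

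We may thus assume that $X_i$ is a centered, finitely valued vector in $\mathbb R^d$ with identity covariance, and that
$$W_j=\frac1n\sum_{i<i'}\langle A_jX_i,X_{i'}\rangle,\qquad Q_j=\sqrt{1-1/n}\;\mathsf Q_{A_j}(Z),\qquad \mathsf Q_A(z)=\tfrac12(\langle Az,z\rangle-\operatorname{tr}A).$$
Here $Z$ is standard Gaussian and $A_j$ is symmetric, with $\sqrt2\le\|A_j\|_{HS}\le2$. No estimate will depend on $d$.

**Hybrid samples.** A *hybrid sample* consists of at most $n$ independent vectors $Y_i$, each distributed as $X_1$ or as $Z$. Put
$$S=n^{-1/2}\sum_iY_i,\qquad W(A)=n^{-1}\sum_{i<i'}\langle AY_i,Y_{i'}\rangle.$$
For independent standard Gaussian $G_1,\dots,G_N$, an orthogonal change of variables gives
$$\sum_{i<i'}\langle AG_i,G_{i'}\rangle=(N-1)\mathsf Q_A(Z)-\sum_{i=2}^N\mathsf Q_A(Z_i),\tag{2}$$
where $Z=N^{-1/2}\sum G_i$ and $Z_2,\dots,Z_N$ are independent standard Gaussian vectors.

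For Hilbert-valued martingale differences and $m\ge2$, the Burkholder–Rosenthal inequality [10, Theorem 4.1] states
$$\Big\|\sum d_i\Big\|_{L^m}\le C\sqrt m\,\Big\|\Big(\sum\mathbb E_{i-1}|d_i|^2\Big)^{1/2}\Big\|_{L^m}+Cm\big\|\max|d_i|\big\|_{L^m}.\tag{3}$$
Take $m=\lceil L^2\rceil$. Let $B(A)$ be the largest value of $\|\langle AY,Y'\rangle\|_{L^m}$ over independent $Y,Y'$ of either type. Then $\|AY\|_{L^m}\le B(A)$ and $B(A_j)\le CKm^{\alpha+1}$. Applying (3) to $AS$, to $\langle AS,Y\rangle$ with $Y$ independent of $S$, and then to $W(A)$ gives
$$\begin{aligned}\|AS\|_{L^m}+\|\langle AS,Y\rangle\|_{L^m}&\le CmB(A),\\ \|W(A)\|_{L^m}&\le Cm\|A\|_{HS}+Cm^2B(A)n^{-1/2}.\end{aligned}\tag{4}$$

**Asymptotic conventions.** By (4), the errors in both theorems are at most $C_0(KL)^{C_0}$. If either theorem failed, counterexamples for $C=1,2,\dots$ would therefore form a sequence with
$$n\to\infty,\qquad KL/\eta=n^{o(1)},$$
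where $\eta=1$ for Theorem 1. It suffices to bound the errors by $n^{-1/2+\varepsilon+o(1)}$ along every such sequence, for each fixed $\varepsilon>0$. We work along such a sequence until Section 8.

- We write $a\lesssim b$ for $a\le n^{o(1)}b$.
- A quantity is *negligible* if it is $O((np)^{-D})$ for every $D$.
- An event holds *w.o.p.* (with overwhelming probability) if its complement has negligible probability.
- We write $\xi\prec\zeta$, or $\xi=O_\prec(\zeta)$, if $|\xi|\le n^{o(1)}\zeta$ w.o.p.

These relations are uniform in all indices and parameters, so unions of $(np)^{O(1)}$ exceptional events are harmless. By Markov's inequality, $\|\xi\|_{L^m}\lesssim1$ implies $\xi\prec1$. The variables whose expectations we estimate have second moments bounded by powers of $np$. Exceptional events therefore contribute negligibly to expectations, and w.o.p. to conditional expectations. We omit these contributions.

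**Gaussian calculus.** For a vector field $V$, put $\delta(V)=\langle V,z\rangle-\operatorname{div}V$. We use the standard identities [11]
$$\mathbb E\,\partial_V\psi=\mathbb E\,\psi\delta(V),\qquad\delta(\psi V)=\psi\delta(V)-\partial_V\psi,$$
$$\mathbb E\,\delta(V)^2=\mathbb E|V|^2+\mathbb E\operatorname{tr}\big((\nabla V)^2\big).\tag{5}$$
By hypercontractivity, polynomials $\psi$ and polynomial fields $V$ of bounded degree satisfy
$$\psi\prec(\mathbb E\psi^2)^{1/2},\qquad\delta(V)\prec(\mathbb E|V|^2)^{1/2}.\tag{6}$$

## 3. The Gaussian estimate

Sections 3–5 concern the following model. Let $q_1,\dots,q_p$ be quadratic polynomials in $Z$, with arbitrary constant terms and gradients $v_j=g_j+A_jZ$. Let $Y$ be independent of $Z$, with $\mathbb EYY^\top\preceq I$. For $v\in\mathbb R^d$ put
$$v(Y)=\langle v,Y\rangle,\qquad\|v\|_r=(\mathbb E_Y|v(Y)|^r)^{1/r}.$$
Then $\|v\|_2\le|v|$, and by duality $|\mathbb E_Y[\psi Y]|\le(\mathbb E_Y\psi^2)^{1/2}$. Assume that, uniformly for $y$ in the support of $Y$,
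$$|g_j|+\|A_j\|_{HS}+|\langle g_j,y\rangle|+|A_jy|+\|A_jy\|_m\lesssim1.\tag{H}$$
In particular $|v_j|+\|v_j\|_m\prec1$. We consider two kinds of test function on $\mathbb R^p$.

**Case W.** Let $\chi$ be 1-Lipschitz, and let $\chi_b$ be its convolution with $N(0,b^{-2})$. Thus $|\chi_b^{(r)}|\le C_rb^{r-1}$ for $r\ge1$. Put
$$F_b(q)=\frac1b\log\sum_je^{bq_j},\qquad f_b=\chi_b(F_b),\qquad\omega_j=\sigma_j=e^{b(q_j-F_b)},\qquad\nu_j=v_j.$$

**Case K.** Put
$$f_b=\sigma_0=\Big(1+\sum_je^{bq_j}\Big)^{-1},\qquad\sigma_j=\sigma_0e^{bq_j},\qquad\omega_j=b\sigma_0\sigma_j,\qquad\nu_j=\frac{v_j}{|v_j|},$$
with $0/0=0$. In this case we also assume that there is $\gamma\gtrsim1$ such that, w.o.p.,
$$|q_j|,|q_l|\le\gamma\quad\Longrightarrow\quad|\lambda v_j+(1-\lambda)v_l|\ge\gamma\ \text{ for all }\lambda\in[0,1].\tag{R}$$

Sums over labels run from $1$ to $p$ unless stated otherwise. Define
$$\Theta_k(f)=\mathbb E\sum_{l_1,\dots,l_k}\partial_{l_1\cdots l_k}f(q)\,v_{l_1}(Y)\cdots v_{l_k}(Y).$$

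**Proposition 5.** In both cases, $|\Theta_k(f_b)|\lesssim b^{k-3}$ for each fixed $k\ge3$ and all $1\le b\le n$.

## 4. Nearly maximal coordinates have nearly parallel gradients

**Lemma 6.** Let $\|\cdot\|$ be a seminorm on $\mathbb R^d$, with dual $\|\cdot\|_*$. For any $x_0,\dots,x_p$ there are $\varphi_0=0,\varphi_1,\dots,\varphi_p$ such that, for all $j,l$,
$$\langle\varphi_j-\varphi_l,x_j-x_l\rangle\ge\|x_j-x_l\|^2,\qquad\|\varphi_j-\varphi_l\|_*\le\Lambda\|x_j-x_l\|,$$
where $\Lambda=C\log^4p$.

*Proof.* After passing to a quotient and merging points, we may assume that $\|\cdot\|$ is a norm and the points are distinct. Orient the complete graph, and write $x_e=x_j-x_l$ for $e=(j,l)$.

Given conductances $c_e>0$, let $\mathsf P$ be the orthogonal projection onto the space of edge vectors $(\sqrt{c_e}\,u_e)_e$, where $u$ is a real function on the vertices. Schild, Rao and Srivastava [8, Theorem 1.5] proved that the entrywise absolute value $|\mathsf P|$ has operator norm $O(\log^2p)$, for all conductances.

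Fix weights $w_e>0$. Let $(f_e)$ be a vector-valued flow with the same divergence as $(w_ex_e)$. Put
$$c_e=w_e+\|f_e\|/\|x_e\|,\qquad f'_e=f_e+(c_e-w_e)x_e.$$
Then $\|f'_e\|\le2\|f_e\|$, and $f'$ has the same divergence as $(c_ex_e)$. Hence $(\sqrt{c_e}x_e)_e=\mathsf P(f'_e/\sqrt{c_e})_e$, coordinate by coordinate. The triangle inequality gives
$$\sum_ew_e\|x_e\|^2\le\sum_ec_e\|x_e\|^2\le4\big\||\mathsf P|\big\|^2\sum_e\frac{\|f_e\|^2}{c_e}\le\Lambda\sum_e\|f_e\|\|x_e\|.$$

By Hahn–Banach, the minimum of the right side over $f$ is the maximum of $\sum_ew_e\langle\varphi_e,x_e\rangle$ over the compact convex set $\{\varphi:\varphi_0=0,\ \|\varphi_e\|_*\le\Lambda\|x_e\|\ \forall e\}$. The resulting inequality extends to $w\ge0$ by continuity. The minimax theorem now gives one $\varphi$ that works for every edge. ∎

Define
$$\kappa_{jl}=\inf_{\mu\in\mathbb R}\big\{1+\mu^2+b\|v_l-\mu v_j\|_4^2\big\}.$$

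**Lemma 7.** In both cases, $\mathbb E\sum_j\omega_j\big(1+\sum_l\sigma_l\kappa_{jl}\big)\lesssim1$ for $1\le b\le n$.

*Proof.* Fix a small $\vartheta>0$ and put $R=n^\vartheta$. It suffices to prove the bound $\lesssim R^2$. This is trivial for $b\le R$, so all inverse temperatures below lie in $[R,n]$.

In case K we have $\sigma_0\sigma_j\le e^{-b|q_j|}$. Terms containing a label with $b|q_j|>L^2$ are therefore negligible, and we discard them. Condition (R) applies to the remaining labels. In both cases we then have
$$\|\nu_j\|_m\prec1,\qquad\kappa_{jl}\prec1+b\|\nu_j-\nu_l\|_4^2.$$
Write $[\![\xi]\!]_b=\mathbb E\sum_{j,l}\omega_j\sigma_l\xi_{jl}$ and $e=\nu_j-\nu_l$.

*Step 1: Euclidean bounds.* In case W, $\sum_j\omega_j=1$. In case K we claim
$$\mathbb E\sum_j\omega_j\lesssim1,\qquad b[\![\,|e|^2]\!]_b\lesssim1.\tag{7}$$
Put $v_0=0$, and let $H$ be $b$ times the covariance matrix of $v_0,\dots,v_p$ under the weights $\sigma$. For $\bar v=\sum\sigma_jv_j$,
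$$\nabla\bar v=H+\sum\sigma_jA_j,\qquad\delta(\bar v)=\sum\sigma_j\delta(v_j)-\operatorname{tr}H,\qquad\delta(v_j)\prec1.$$
Since $\mathbb E\delta(\bar v)=0$, we get $\mathbb E\operatorname{tr}H\lesssim1$. Expanding (5) then gives
$$\mathbb E\big[(\operatorname{tr}H)^2-\|H\|_{HS}^2\big]\lesssim1+\mathbb E\operatorname{tr}H\lesssim1.$$
On the other hand, $\operatorname{tr}H\ge\sum\omega_j|v_j|^2$, and
$$(\operatorname{tr}H)^2-\|H\|_{HS}^2=\frac{b^2}3\sum_{i,j,l\ge0}\sigma_i\sigma_j\sigma_l|(v_j-v_i)\wedge(v_l-v_i)|^2\ge b\sum_{j,l}\omega_j\sigma_l|v_j\wedge v_l|^2,$$
where $|v\wedge v'|^2=|v|^2|v'|^2-\langle v,v'\rangle^2$. By (R), w.o.p.
$$|v_j\wedge v_l|=\tfrac12|v_j||v_l||\nu_j+\nu_l||e|\gtrsim|e|.$$
This proves (7).

*Step 2: a family of seminorms.* Let $v^*$ be the decreasing rearrangement of $|v(Y)|$ on $(0,1)$. For dyadic $\tau\in[1/(2n),1]$ put
$$\|v\|_{(\tau)}^2=\int_0^{\tau^2}(v^*)^2=\sup\big\{\mathbb E_Y[\psi\,v(Y)^2]:0\le\psi\le1,\ \mathbb E_Y\psi\le\tau^2\big\}.$$
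This is a seminorm, bounded by $|v|$ and by $C\tau\|v\|_m$. In particular, its dual dominates $|\cdot|$. Since $v^*(\tau^2)\le\|v\|_{(\tau)}/\tau$, a dyadic decomposition of $\int(v^*)^4$ gives
$$\|v\|_4^2\le C\sum_\tau\tau^{-1}\|v\|_{(\tau)}^2+Cn^{-1}\|v\|_m^2.$$
Fix $\tau$, write $\|\cdot\|=\|\cdot\|_{(\tau)}$, and set
$$\mathcal N(b)=b[\![\,\|e\|^2]\!]_b,\qquad\mathcal N^*=\sup_{R\le b\le n}\mathcal N(b)<\infty.$$
It remains to prove $\mathcal N^*\lesssim R^2\tau$. For $b\le R^2/\tau$ we already have $\mathcal N(b)\lesssim b\tau^2\le R^2\tau$.

*Step 3: freezing.* Let $b>R^2/\tau$ and $s=1/(b\tau)\le R^{-2}$. Write $Z=\sqrt{1-s}\,Z'+\sqrt s\,Z''$ with independent standard Gaussian $Z',Z''$. Let $x_j$ be the value of $\nu_j$ at $\sqrt{1-s}\,Z'$, and let $x_0=0$. Take $\varphi$ from Lemma 6, of least Euclidean norm, so that it is a measurable function of $Z'$.

The gradient $v_j$ differs from its frozen value by $\sqrt sA_jZ''$. Hence
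$$|\nu_j-x_j|\prec\sqrt s,\qquad\|\nu_j-x_j\|\prec\tau\sqrt s,\qquad\|\nu_j\|+\|\varphi_j\|_*\prec\tau.$$
Write $\hat e=x_j-x_l$ and $\varphi_e=\varphi_j-\varphi_l$. Put $r=\tau\sqrt s$ in case W and $r=\tau(\sqrt s+|e|)$ in case K. Lemma 6 gives, w.o.p.,
$$\langle\varphi_e,e\rangle\ge\tfrac12\|e\|^2-n^{o(1)}r^2,\qquad\|\varphi_e\|_*\prec\|e\|+r.\tag{8}$$
For $\beta\in[b/R,b]$, (7) and the choice of $s$ give $\beta[\![r^2]\!]_\beta\lesssim\tau$.

We will construct fields $U_\beta$ for which $I(\beta)=\mathbb E\operatorname{div}U_\beta$ satisfies, on this interval,
$$\mathcal N(\beta)\lesssim|I(\beta)|+\tau,\qquad|I(\beta)|\lesssim\mathcal N(\beta)+\tau,\tag{9}$$
$$|\beta I'(\beta)|\lesssim s^{-1/2}[\![\,\|e\|+r]\!]_\beta.\tag{10}$$
The weights are now taken at $\beta$. Divergences are computed with $x_j,\varphi_j$ held fixed, so $\mathbb E\operatorname{div}U=s^{-1/2}\mathbb E\langle U,Z''\rangle$. We also use that $\langle\xi,Z''\rangle\prec|\xi|$ when $\xi$ is a function of $Z'$.

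In case W take $U_\beta=\sum_j\sigma_j\varphi_j$. Then
$$\operatorname{div}U_\beta=\frac\beta2\sum_{j,l}\sigma_j\sigma_l\langle\varphi_e,e\rangle,\qquad\beta\partial_\beta U_\beta=\frac12\sum_{j,l}\sigma_j\sigma_l\,\beta(q_j-q_l)\varphi_e.$$
Terms with $\beta|q_j-q_l|>L^2$ are negligible. Thus (8) gives (9) and (10).

In case K define antisymmetric matrices by $\Omega_jv=\langle x_j,v\rangle\varphi_j-\langle\varphi_j,v\rangle x_j$, and take $U_\beta=\sum_j\omega_j\Omega_jv_j$. We have $\operatorname{div}(\Omega_jv_j)=\operatorname{tr}(\Omega_jA_j)=0$ and $\nabla\omega_j=\beta\omega_j(v_j-2\bar v)$. Symmetrizing in $j,l$ gives
$$\operatorname{div}U_\beta=\beta\sum_{j,l}\omega_j\sigma_l|v_j||v_l|\,\langle(\Omega_j-\Omega_l)\nu_j,e\rangle.$$
The inner product equals
$$\langle x_j,\nu_j\rangle\langle\varphi_e,e\rangle-\langle\varphi_e,\nu_j\rangle\langle x_j,e\rangle+\langle\hat e,\nu_j\rangle\langle\varphi_l,e\rangle-\langle\varphi_l,\nu_j\rangle\langle\hat e,e\rangle.$$
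Here $\langle x_j,\nu_j\rangle\in[\frac12,1]$ w.o.p., and the last three terms are $O_\prec(r\|e\|+r^2)$. Together with (8) and (R), this proves (9).

For (10), put $\psi_l=q_l\sigma_0\sigma_l$. Since $\omega_j=-\partial_j\sigma_0$ and $\partial_\beta\sigma_0=-\sum_l\psi_l$,
$$\partial_\beta U_\beta=\sum_{j,l}(\partial_j\psi_l)\Omega_jv_j=\sum_l\Omega_l\nabla\psi_l-2\sum_{j\ne l}q_l\,\omega_j\sigma_l(\Omega_j-\Omega_l)v_j.$$
The first sum on the right is divergence-free, by antisymmetry. In the second,
$$\langle(\Omega_j-\Omega_l)v_j,Z''\rangle\prec|\varphi_e|+|\hat e||\varphi_l|\prec\|e\|+r.$$
Since $\beta|q_l|\le L^2$ in the terms we keep, (10) follows.

*Step 4: iteration.* By Cauchy–Schwarz and (10),
$$|\beta I'(\beta)|\lesssim\sqrt{b\tau}\,\sqrt{(\mathcal N(\beta)+\tau)/\beta}\le\sqrt{R\tau(\mathcal N^*+\tau)}.$$
Integrating over $[b/R,b]$ and using (9), we obtain
$$\mathcal N(b)\lesssim\mathcal N(b/R)+\tau+\sqrt{R\tau(\mathcal N^*+\tau)}.$$
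After at most $1/\vartheta$ iterations the inverse temperature lies in $[R,R^2/\tau]$. A bounded number of factors $n^{o(1)}$ is still $n^{o(1)}$. Therefore $\mathcal N^*\lesssim R^2\tau+\sqrt{R\tau\mathcal N^*}$, which gives $\mathcal N^*\lesssim R^2\tau$. ∎

## 5. Two integrations by parts

For an orthogonal projection $\Pi$, put $\rho(A,\Pi)=(\mathbb E|\Pi^\perp AY|^4)^{1/4}$. This decreases when $\Pi$ is enlarged. For a pair of labels $(j,l)$ and $x\in\mathbb R^2$, put $v_x=x_1v_j+x_2v_l$ and $A_x=x_1A_j+x_2A_l$.

**Lemma 8.** Any projection of rank $\lesssim1$ can be enlarged to a deterministic projection $\Pi$ of rank $\lesssim1$ such that
$$\rho(A_x,\Pi)\prec\|v_x\|_4+n^{-1}\qquad\text{simultaneously for }|x|\le n.$$
We call such a $\Pi$ *adapted* to $(j,l)$.

*Proof.* Suppose that some $x$ and some unit vector $u\perp\operatorname{ran}\Pi$ satisfy
$$\rho(A_x,\Pi)>n^{-2}|x|,\qquad\|A_xu\|_4>\rho(A_x,\Pi)/L.$$
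Add $u$ to the range of $\Pi$. This lowers $\rho(A_x,\Pi)^4$ by at least $\|A_xu\|_4^4$.

Consider the norm $(\rho(A_x,\Pi)^4+n^{-8}|x|^4)^{1/4}$ on $\mathbb R^2$. It increases nowhere, and at the chosen $x$ it drops by a factor $1-cL^{-4}$. By convexity, the new unit ball contains the old one and a disjoint translate of $c'L^{-4}$ times the old one. Its area thus grows by a factor $1+c''L^{-8}$. The area always lies between $n^{-1}$ and $\pi n^4$, so the procedure stops after $O(L^9)$ steps.

For the final $\Pi$, fix $x$ with $\rho:=\rho(A_x,\Pi)>n^{-2}|x|$. Given $\Pi Z$, the variable $\|v_x\|_4$ is a $(\rho/L)$-Lipschitz function of $\Pi^\perp Z$, with fourth moment at least $3\rho^4$. By Gaussian concentration, its mean is at least $\rho$ for large $n$, and it exceeds $\rho/2$ with probability at least $1-e^{-L^2/8}$. Both sides of the claim are $n^{o(1)}$-Lipschitz in $x$ w.o.p., so a net of mesh $n^{-2}$ completes the proof. ∎

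Now fix $j$ and $b\in[1,n]$. Let $w$ be a product of a bounded number of factors $v_l(Y)$, and put
$$D(A,\Pi)=\mathbb E_Y[w\langle AY,\Pi Y\rangle Y].$$
Let $v=v_x$ and $v'=v_{x'}$ come from pairs $(j,l)$ and $(j,l')$, with matrices $A,A'$ and adapted projections $\Pi,\Pi'$. Define
$$V=\mathbb E_Y[w\,v(Y)v'(Y)Y],$$
$$\Gamma(v,\Pi;v',\Pi')=\delta(V)+\langle v',D(A,\Pi)\rangle+\langle v,D(A',\Pi')\rangle.$$
The two added terms make $\Gamma$ quadratically small where $v$ and $v'$ are small.

**Lemma 9.** Put $r=\|v\|_4+b^{-1/2}$ and $r'=\|v'\|_4+b^{-1/2}$. For each $y$ in the support of $Y$, and simultaneously for $|x|,|x'|\le n$,
$$|V|+|\Gamma|\prec rr',\qquad\partial_y\Gamma-\langle V,y\rangle\prec rr'+|x|r'+|x'|r.$$

*Proof.* By (H), $|w|+|\nabla w|\prec1$. So Hölder's inequality gives $|V|\prec rr'$.

Let $P$ project onto the sum of the ranges of $\Pi$ and $\Pi'$. Computing $\operatorname{div}(PV)$ gives the identity
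$$\begin{aligned}\Gamma={}&\delta(P^\perp V)+\langle V,PZ\rangle\\&-\mathbb E_Y\big\langle v(Y)v'(Y)\nabla w+w\,v'(Y)\Pi^\perp AY+w\,v(Y)\Pi'^\perp A'Y,\ PY\big\rangle.\end{aligned}\tag{11}$$
We have $|PZ|\prec1$ and $\mathbb E|PY|^2\lesssim1$. By Hölder's inequality and Lemma 8, all terms after the first are $O_\prec(rr')$.

For the first term, apply (6) conditionally on $PZ$. Since $\|AP^\perp Z\|_4\prec\rho(A,P)$,
$$\mathbb E\big[\|v\|_4^4\mid PZ\big]^{1/4}\le\|v\|_4+\|AP^\perp Z\|_4+2\rho(A,P)\prec r.$$
The same holds for $v'$. Thus $\mathbb E[|V|^2\mid PZ]^{1/2}\prec rr'$, and so $\delta(P^\perp V)\prec rr'$.

Now differentiate (11) in the direction $y$. The explicit occurrences of $Z$ produce $\langle V,y\rangle$. Every other term comes from differentiating one of $w,\nabla w,v,v'$. By (H),
$$|\partial_yw|+|\partial_y\nabla w|\prec1,\qquad\|\partial_yv\|_4=\|Ay\|_4\lesssim|x|,\qquad\|\partial_yv'\|_4\lesssim|x'|.$$
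The preceding estimates therefore apply again, with at most one of $r,r'$ replaced by $|x|$ or $|x'|$ respectively.

Finally, $V$, $\Gamma$ and $\partial_y\Gamma-\langle V,y\rangle$ are bilinear in $(x,x')$ with coefficients $O_\prec(1)$. A net of polynomial size makes the bounds simultaneous. ∎

**Lemma 10.** There are smooth fields $\Xi_l$, depending on $j,b,w$, such that $\delta(\Xi_l)\prec\kappa_{jl}$ and
$$\delta\big(\mathbb E_Y[w\,v_l(Y)v_{l'}(Y)Y]\big)=\langle v_l,\Xi_{l'}\rangle+\langle v_{l'},\Xi_l\rangle+O_\prec\Big(\frac{\kappa_{jl}+\kappa_{jl'}}b\Big).$$

*Proof.* Put
$$a=(\|v_j\|_4^4+b^{-2})^{1/4},\qquad J=\mathbb E_Y[v_j(Y)^3Y],\qquad u=J/a^4,$$
$$\mu_l=\langle v_l,u\rangle,\qquad d_l=v_l-\mu_lv_j,\qquad\lambda_l=1+\|v_l\|_4/a.$$
Hölder's inequality gives $|\langle v,u\rangle|\le\|v\|_4/a$ for every $v$. Also $\langle v_j,u\rangle=1-b^{-2}a^{-4}$. Hence, for every real $\mu$,
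$$\|d_l\|_4\le2\|v_l-\mu v_j\|_4+|\mu|b^{-1/2},\qquad\lambda_l\le1+|\mu|+\sqrt b\,\|v_l-\mu v_j\|_4.$$
Consequently
$$(\|d_l\|_4+b^{-1/2})^2\le C\kappa_{jl}/b,\qquad|\mu_l|\le\lambda_l\le C\kappa_{jl}.\tag{12}$$
Moreover $a\prec1$, $\|d_l\|_4\le2\lambda_la$ and $\mu_l\prec\sqrt n$.

*The fields.* Choose $\Pi_*$ adapted to $(j,j)$, and enlarge it to $\Pi_l$ adapted to $(j,l)$. Below, $\Gamma$ is first computed with constant coefficients and then evaluated at $\mu_l(Z)$. Lemma 9 applies because its bounds are simultaneous. Define
$$\xi_l=D(A_j,\Pi_l)-D(A_j,\Pi_*),\qquad\zeta_l=D(A_l,\Pi_l)-\mu_l\xi_l,$$
$$\theta_l=\Gamma(d_l,\Pi_l;v_j,\Pi_*)+\tfrac12\mu_l\Gamma(v_j,\Pi_*;v_j,\Pi_*),\qquad\Xi_l=\theta_lu-\zeta_l.$$
We have $v_l=d_l+\mu_lv_j$ and $\zeta_l=D(A_l-\mu_lA_j,\Pi_l)+\mu_lD(A_j,\Pi_*)$. Bilinearity therefore gives
$$\delta\big(\mathbb E_Y[w\,v_l(Y)v_{l'}(Y)Y]\big)+\langle v_l,\zeta_{l'}\rangle+\langle v_{l'},\zeta_l\rangle=\Gamma(d_l,\Pi_l;d_{l'},\Pi_{l'})+\mu_l\theta_{l'}+\mu_{l'}\theta_l.$$
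With Lemma 9 and (12), this is the asserted decomposition. It remains to prove $\delta(\Xi_l)\prec\lambda_l$.

*Directional derivatives.* If $\xi=\mathbb E_Y[\psi Y]$, then (H) gives $\|\partial_\xi v_l\|_4=\|A_l\xi\|_4\lesssim\mathbb E_Y|\psi|$ for every $l$. Differentiating $a^4$ and $\mu_l=a^{-4}\mathbb E_Y[v_l(Y)v_j(Y)^3]$ yields
$$|\partial_\xi a^4|\lesssim a^3\,\mathbb E_Y|\psi|,\qquad|\partial_\xi\mu_l|\lesssim\lambda_la^{-1}\,\mathbb E_Y|\psi|.\tag{13}$$
For $\xi=u$ we have $\mathbb E_Y|\psi|\le1/a$. For $\xi=\xi_l$ we have $\psi=w\langle\Pi_*^\perp A_jY,\Pi_lY\rangle$, so $\mathbb E_Y|\psi|\prec a$ by Lemma 8.

*The field $\zeta_l$.* By (H), $\mathbb E_Zw^2\lesssim1$ uniformly in $Y$. Hence $D(A_l,\Pi_l)$ and $\xi_l$ are polynomial fields with second moments $\lesssim1$. By (6) and (13),
$$\delta(\zeta_l)=\delta(D(A_l,\Pi_l))-\mu_l\delta(\xi_l)+\partial_{\xi_l}\mu_l\prec\lambda_l.$$

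*The field $\theta_lu$.* Apply Lemma 9 with $v=v'=v_j$ and with $v_j(Y)$ in place of $w$. It gives $|J|\prec a^2$ and
$$\delta(J)=O_\prec(a^2)-2\mathbb E_Y\big[v_j(Y)^2\langle A_jY,\Pi_*Y\rangle\big]=O_\prec(a^2).$$
Thus $\delta(u)=a^{-4}(\delta(J)+\partial_ua^4)\prec a^{-2}$. Lemma 9 also gives $\theta_l\prec\lambda_la^2$.

To bound $\partial_u\theta_l$, first hold $\mu_l$ fixed. Multiply the derivative estimate of Lemma 9 by $a^{-4}v_j(y)^3$ and integrate over the law of $Y$. The terms $\langle V,y\rangle$ integrate exactly to $a^{-4}\langle V,J\rangle$. The result is
$$O_\prec\big(a^{-4}(a^2\cdot\lambda_la^2+a^3\cdot\lambda_la)\big)=O_\prec(\lambda_l).$$
Next, $\theta_l$ is affine in $\mu_l$ with slope $O_\prec(a^2)$, while $\partial_u\mu_l\prec\lambda_la^{-2}$ by (13). Altogether $\partial_u\theta_l\prec\lambda_l$, and so
$$\delta(\theta_lu)=\theta_l\delta(u)-\partial_u\theta_l\prec\lambda_l.\qquad∎$$

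**Proof of Proposition 5.** Direct differentiation gives $b^2\partial_bf_b=\sum_j\phi_j$, where
$$\phi_j=\omega_j\big(\chi_b'(F_b)\log\sigma_j-b^{-1}\chi_b''(F_b)\big)\ \text{ in case W},\qquad\phi_j=-\omega_j\,bq_j\ \text{ in case K}.$$
Each derivative $\partial_l$ produces a factor $b$, multiplied by $\sigma_l$ or by a Kronecker delta linking $l$ to $j$ or to an earlier index. Terms with $|\log\sigma_j|>L^2$ in case W, or $b|q_j|>L^2$ in case K, are negligible. Since $\kappa_{jj}\le2$, for fixed $r\ge1$ we get
$$\sum_{l_1,\dots,l_r}|\partial_{l_1\cdots l_r}\phi_j|\,\kappa_{jl_1}\lesssim b^r\omega_j\Big(1+\sum_l\sigma_l\kappa_{jl}\Big).\tag{14}$$

For $\mathbf i=(i_1,\dots,i_{k-3})$, let $w$ be the product of the corresponding $v_i(Y)$. Integrate by parts, apply Lemma 10, and integrate by parts again:
$$\begin{aligned}\Theta_k(\phi_j)&=\sum_{\mathbf i,l,l'}\mathbb E\Big[\partial_{\mathbf ill'}\phi_j\ \delta\big(\mathbb E_Y[w\,v_l(Y)v_{l'}(Y)Y]\big)\Big]\\&=2\sum_{\mathbf i,l}\mathbb E\big[\partial_{\mathbf il}\phi_j\,\delta(\Xi_l)\big]+\sum_{\mathbf i,l,l'}\mathbb E\Big[\partial_{\mathbf ill'}\phi_j\ O_\prec\Big(\frac{\kappa_{jl}+\kappa_{jl'}}b\Big)\Big].\end{aligned}$$
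This is justified because the fields are built from polynomials and powers of $a^{-4}\le n^2$.

By (14) and Lemma 7, $|\Theta_k(\partial_bf_b)|\lesssim b^{k-4}$. Since $|\Theta_k(f_1)|\lesssim1$, integration in $b$ proves the proposition. ∎

## 6. Nonnegative kernels

We return to the matrices $A_j$ of Section 2, under the hypotheses of Theorem 2. Consider any hybrid sample of size $n$, and write $W=(W(A_j))_j$.

**Lemma 11.** There is $\gamma\gtrsim1$ such that w.o.p. the following holds for all $A=\lambda A_j+(1-\lambda)A_l$ with $\lambda\in[0,1]$: if $W(A)\ge t-\gamma$, then $|AS|\ge\gamma$.

*Proof.* By a net in $\lambda$, it suffices to treat a fixed $A$. We have $A\succeq0$ and $1\le\|A\|_{HS}\le2$.

The Gaussian correlation inequality [12] says that symmetric convex sets are nonnegatively correlated under a centered Gaussian law. Hence
$$\mathbb P\big(\sqrt{1-1/n}\;\mathsf Q_A(Z)\le t\big)\ge\mathbb P(Q_j\le t,\ Q_l\le t)\ge\eta_0:=\eta^2.$$
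Put $\rho_0=\eta_0^3L^{-3}$ and $\theta_0=\rho_0L^{-3}$. Split $A=A'+A''$, where $A'$ contains the eigenvalues above $\theta_0$. We have
$$|\langle A'y,y'\rangle|\le|Ay||Ay'|/\theta_0,\qquad|\langle A''^2y,y'\rangle|\le|Ay||Ay'|.$$
So $B(A')$, $B(A'')$ and $B(A''^2)$ are all $\lesssim1$.

Suppose first that $\|A''\|_{HS}\ge\rho_0$. By (3) and (4), w.o.p.
$$\begin{aligned}|AS|^2\ge|A''S|^2&=\frac1n\sum_i|A''Y_i|^2+2W(A''^2)\\&\ge\|A''\|_{HS}^2-Cm\theta_0\|A''\|_{HS}-n^{-1/2+o(1)}\ge\rho_0^2/2.\end{aligned}$$

Suppose instead that $\|A''\|_{HS}<\rho_0$, so that $\operatorname{tr}A'\ge\frac12$. By Chebyshev's inequality for $\mathsf Q_{A''}(Z)$, with probability at least $\eta_0/3$,
$$\langle A'Z,Z\rangle\le2t+\operatorname{tr}A'+o(\eta_0^2).$$
The Laplace transform at $1/(2x)$ gives $\mathbb P(\langle A'Z,Z\rangle\le x)\le(ex/\operatorname{tr}A')^{1/2}$. It follows that $2t+\operatorname{tr}A'\ge\eta_0^2/50$ for large $n$. On the other hand, (3) and (4) give, w.o.p.,
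$$2W(A)=\langle A'S,S\rangle-\operatorname{tr}A'+o(\eta_0^2).$$
So $W(A)\ge t-\eta_0^2/400$ implies $|AS|^2\ge\theta_0\langle A'S,S\rangle\ge\theta_0\eta_0^2/100$. ∎

Fix $\varepsilon\in(0,\frac12)$, and from now on put $\beta=n^{1/2-\varepsilon}$.

**Lemma 12.** For $1\le b\le\beta$, the weights of case K, evaluated at $W-t$, satisfy $\mathbb E\,\sigma_0(1-\sigma_0)\lesssim1/b$. Moreover, $\mathbb P(|\max_jW_j-t|\le u)\lesssim u$ for $u\ge1/\beta$.

*Proof.* We may assume $b\ge2L^2/\gamma$. Let $W^{(i)},S^{(i)}$ omit observation $i$, and put $\Delta_i=W-W^{(i)}$. Thus $\Delta_{ij}=n^{-1/2}\langle A_jS^{(i)},Y_i\rangle$. The vector $\Delta_i$ is centered given the other observations, and $\sum_i\Delta_i=2W$. For $F(x)=b^{-1}\log(1+\sum_je^{b(x_j-t)})$ we therefore have
$$2\,\mathbb E\langle\nabla F(W),W\rangle=\sum_i\mathbb E\langle\nabla F(W)-\nabla F(W^{(i)}),\Delta_i\rangle.\tag{15}$$

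The left side is at most $2\mathbb E\max_j|W_j|\lesssim1$. Each integrand on the right is nonnegative, by convexity. When $b|\Delta_i|_\infty\le C$, the weights change by bounded factors between $W^{(i)}$ and $W$. The $i$th integrand is then at least $cb\sum_j\sigma_0\sigma_j\Delta_{ij}^2$, with the weights taken at $W^{(i)}-t$.

Since $|\Delta_i|_\infty\prec n^{-1/2}$, this bound applies w.o.p. Averaging over $Y_i$ replaces $\Delta_{ij}^2$ by $|A_jS^{(i)}|^2/n$. By Lemma 11, w.o.p. either $|A_jS^{(i)}|\ge\gamma/2$ or $\sigma_j$ is negligible. This proves the first claim.

In particular $\mathbb P(|F_b(W)-t'|\le1/b)\lesssim1/b$ for every $t'\ge t$, because such $t'$ also satisfy the hypothesis of Theorem 2. Since $0\le F_b(W)-\max_jW_j\le L/b$, the second claim follows by covering with $O(L)$ such intervals, with $b=1/u$. ∎

Deleting one observation changes $W_j$ and $A_jS$ by $O_\prec(n^{-1/2})$. So both lemmas also hold for samples of size $n-1$.

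## 7. Proof of Theorems 1 and 2

For Theorem 1, take $f=f_\beta$ from case W and set $t=0$. For Theorem 2, take $f(x)=f_\beta(x-t)$ from case K. We replace the observations by Gaussian vectors one at a time.

At a given step, let $W^\circ,S^\circ$ be formed from the other $n-1$ observations. Suppose $N$ of them are Gaussian, and put $s=N/n$. Inserting $Y$ adds $n^{-1/2}\langle A_jS^\circ,Y\rangle$ to $W_j^\circ$.

Expand $f$ about $W^\circ$, with a remainder of fixed order $k_0>3/\varepsilon$. By (4), the remainders sum to $\lesssim n(\beta/\sqrt n)^{k_0}\le n^{-2}$. The terms of order at most two agree for the two laws of $Y$. The term of order $k\ge3$ is $n^{-k/2}T_k/k!$, where
$$T_k=\mathbb E\sum_{l_1,\dots,l_k}\partial_{l_1\cdots l_k}f(W^\circ)\prod_{r=1}^k\langle A_{l_r}S^\circ,Y\rangle.$$
We claim that, for either law of $Y$,
$$|T_k|\lesssim\beta^{k-3}\frac n{N+1}.\tag{16}$$

In both cases,
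$$\mathbb E\sum|\partial_{l_1\cdots l_k}f(W^\circ)|\lesssim\beta^{k-1}.\tag{17}$$
In case W this holds pointwise. In case K the sum is at most $C\beta^k\sigma_0(1-\sigma_0)$, and Lemma 12 applies. This proves (16) when $s<\beta^{-2}$.

Now let $s\ge\beta^{-2}$. Apply (2) to the Gaussian observations. Let $\mathcal G$ be generated by $Z_2,\dots,Z_N$ and the non-Gaussian observations, and write $S^\circ=S_X+\sqrt sZ$. Given $\mathcal G$, the variables $q_j=(W_j^\circ-t)/\sqrt s$ are quadratic in $Z$, with gradients
$$v_j=A_jS_X+\Big(\sqrt s-\frac1{n\sqrt s}\Big)A_jZ=A_jS^\circ-\frac{A_jZ}{n\sqrt s}.$$
By (17), replacing $A_jS^\circ$ by $v_j$ in $T_k$ costs $\lesssim\beta^{k-1}/(n\sqrt s)\le\beta^{k-3}/s$.

We check the hypotheses of Proposition 5. By (4) and Markov's inequality, each of
$$|A_jS_X|,\qquad|\langle A_jS_X,Y\rangle|,\qquad|A_jY|,\qquad(\mathbb E_{Y'}|\langle A_jY,Y'\rangle|^m)^{1/m}$$
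is $O_\prec(1)$. Replace $Y$ by $0$ when one of the last three bounds fails for some $j$. This changes $T_k$ negligibly. Given $\mathcal G$, the new $Y$ is independent of $Z$ and satisfies $\mathbb EYY^\top\preceq I$. Outside a negligible $\mathcal G$-measurable event, the conditional model satisfies (H). In case K it also satisfies (R), by Lemma 11, after decreasing $\gamma$ by a constant factor.

Put $b=\beta\sqrt s\in[1,n]$. In case W, $f(W^\circ)=\sqrt s\,f_b(q)$, where $f_b$ is built from the 1-Lipschitz function $\chi(\sqrt s\,\cdot)/\sqrt s$. Proposition 5 bounds the conditional expectation by
$$n^{o(1)}s^{(1-k)/2}b^{k-3}=n^{o(1)}\beta^{k-3}/s.$$

In case K, $f(W^\circ)=f_b(q)$, and the conditional bound is $n^{o(1)}\beta^{k-3}s^{-3/2}$. We gain a further factor $\sqrt s$ by localization. Let $c_j=\mathbb E[W_j^\circ\mid\mathcal G]$. For some $\Lambda$ with $L^2\le\Lambda\lesssim1$, we have $\max_j|W_j^\circ-c_j|\le\Lambda\sqrt s$ w.o.p. On the event $|\max_jc_j-t|>2\Lambda\sqrt s$, the derivatives of $f$ at $W^\circ$ are w.o.p. negligible. The complementary event belongs to $\mathcal G$ and has probability $\lesssim\sqrt s$, by Lemma 12. This completes the proof of (16).

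Summing over the steps, each order $k\ge3$ contributes
$$\lesssim n^{1-k/2}\beta^{k-3}\sum_{N=0}^{n-1}\frac1{N+1}\lesssim n^{-1/2}.$$
Thus $|\mathbb Ef(W)-\mathbb Ef(W^G)|\lesssim n^{-1/2}$, where $W$ is the original statistic and $W^G$ is the fully Gaussian one. By (2) and (6), there is a coupling with $\max_j|W_j^G-Q_j|\prec n^{-1/2}$.

In case W, $|f(x)-\chi(\max_jx_j)|\le(1+L)/\beta$. Taking the supremum over $\chi$ gives $d_W(M_n,M_Q)\lesssim1/\beta$.

In case K, $f(x)-\mathbf 1\{\max_jx_j\le t\}$ is negligible unless $|\max_jx_j-t|\le L^2/\beta$. Lemma 12 bounds this smoothing error, and the error from the coupling, by $n^{o(1)}/\beta$.

Since $1/\beta=n^{-1/2+\varepsilon}$, both theorems follow. ∎

## 8. Proofs of Propositions 3 and 4

**Proof of Proposition 3.** Let $X=(r,\xi)$ have independent components. Here $r$ is a random sign, and $\xi\in\{0,\pm1\}$ is symmetric with $\mathbb P(\xi\ne0)=1/(4n)$. Take the two bounded kernels
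$$h_\pm=\big(1+\tfrac1{2n}\big)^{-1/2}\big(rr'\pm(r\xi'+\xi r')\big).$$
Then $M_n=W'+|W''|$ and $M_Q=Q'+|Q''|$. The variables $W',Q'$ are centered, and $W'',Q''$ are centered with standard deviation $\varsigma=(2n+1)^{-1/2}$.

We have $W''=0$ unless some $\xi_i\ne0$, which has probability at most $1/4$. Hence $\mathbb E|W''|\le\varsigma/2$. The variable $Q''/\varsigma$ is a product of two independent standard Gaussians, so $\mathbb E|Q''|=2\varsigma/\pi$. Therefore
$$d_W(M_n,M_Q)\ge\Big(\frac2\pi-\frac12\Big)(2n+1)^{-1/2}.$$

For Theorem 2, take $h_1=h_2=rr'$. Then $M_n$ has atoms of order $n^{-1/2}$ in every fixed subinterval of $(0,\infty)$, while $M_Q$ is continuous. ∎

**Proof of Proposition 4.** We may assume $\mathcal D\le1$. Put $m=\lceil10L\rceil$. For observations of either type,
$$\|A_jY\|_{L^m}\le CKm^{\varrho-1/2},\qquad\|\langle A_jY,Y'\rangle\|_{L^m}\le CKm^{\varkappa-1}.$$
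By (3), every hybrid sample then satisfies $\|\Delta_{ij}\|_{L^m}\le C\mathcal D$ and $\|W_j\|_{L^m}\le CL$. In particular, $\max_{i,j}|\Delta_{ij}|\le C\mathcal D$ outside an event of probability $(np)^{-9}$.

Take $b=\mathcal D^{-1/3}$ and $f(x)=\sigma_0(x-t)$. Put $\mathcal E_i=b\,\mathbb E\sum_j\sigma_0\sigma_j\Delta_{ij}^2$, with the weights at $W^{(i)}-t$. Identity (15) and the lower bound following it do not use nonnegativity of the kernels. They give $\sum_i\mathcal E_i\le CL$.

When observation $i$ is replaced, $\mathcal E_i$ does not change. In one of the two samples involved, at least $n/2$ observations have the same type as the $i$th. Exchangeability gives $\mathcal E_i\le CL/n$.

The third derivative of $f$ in a direction $\Delta$ is at most $Cb^3\sum_j\sigma_0\sigma_j|\Delta_j|^3$ in absolute value. Each replacement therefore costs at most $Cb^2\mathcal D\mathcal E_i+Cn^{-3}$, and the total cost is at most $CL\mathcal D^{1/3}$. Finally,
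$$\mathbf 1\{\max_jx_j\le t-2L/b\}-\tfrac1n\le f(x)\le\mathbf 1\{\max_jx_j\le t+L/b\}+\tfrac1n.$$
By (2) and hypercontractivity, $\max_j|W_j^G-Q_j|\le CL/\sqrt n$ with probability at least $1-1/n$. Since $L/b=L\mathcal D^{1/3}$, the bound follows. ∎

## References

1. L. Cai and Q. Hu, Approximation theorems for high-dimensional canonical U-statistics: Gaussian chaos and phase transition, arXiv:2609.20529 (2026).
2. S. Imai and Y. Koike, Gaussian approximation for high-dimensional U-statistics with size-dependent kernels, arXiv:2504.10866 (2025).
3. V. Bentkus and F. Götze, Optimal bounds in non-Gaussian limit theorems for U-statistics, *Ann. Probab.* 27 (1999).
4. K. H. Huang and P. Orbanz, Slow rates of approximation of U-statistics and V-statistics by quadratic forms of Gaussians, arXiv:2406.12437 (2024).
5. A. Choudhary and A. K. Kuchibhotla, On the Lévy concentration function of Gaussian quadratic forms with applications to second order U-statistics, arXiv:2606.25441 (2026).
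6. V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike, Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions, arXiv:2611.21474 (2026).
7. M. E. Lopes and R. Masini, High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance, arXiv:2611.17923 (2026).
8. A. Schild, S. Rao and N. Srivastava, Localization of electrical flows, *Proc. SODA* (2018); arXiv:1708.01632.
9. D. Kane, A structure theorem for poorly anticoncentrated polynomials of Gaussians and applications to the study of polynomial threshold functions, *Ann. Probab.* 45 (2017).
10. I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces, *Ann. Probab.* 22 (1994).
11. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer (2006), Chapter 1.
12. T. Royen, A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, *Far East J. Theor. Stat.* 48 (2014).
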